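\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Exact stability threshold for the symmetric phases of a two-sublattice spin-glass model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We analyze the longitudinal stability of the two-sublattice
Sherrington-Kirkpatrick (SK) model without assuming replica symmetry.
Let $J^2$ and $J'^2$ be the intersublattice and intrasublattice
variances. We prove that the free energy of the random couplings is
convex in the squares of the sublattice magnetizations at all
temperatures if and only if $J^2\le 3J'^2$. Up to this threshold the
ferromagnetic model has the free energy of the one-sublattice SK model,
and the critical field of the antiferromagnetic model obeys a bound
with an optimal constant. Beyond the threshold both statements fail,
and a ferrimagnetic phase appears. We also show that the Hurwitz
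condition proposed for this model rejects the true equilibrium state in
strong fields, and we give a real symmetric matrix to replace it.
\end{abstract}

\maketitle

\section{Introduction}

The free energy of the Sherrington-Kirkpatrick (SK) model \cite{sk} is
by now well understood. The replica-symmetric (RS) solution is unstable
at low temperatures \cite{at}, and the solution of Parisi is exact
\cite{parisi,guerra,talagrand}. Much less is known about the phase
diagram of the two-sublattice version, which was proposed to describe
disordered antiferromagnets \cite{ks,fksa,fksb,takayama}. Yokoi and da
Costa \cite{yc} examined its RS solutions and found complex
longitudinal eigenvalues. They called a solution longitudinally stable
when the real parts are positive, and tested this with the Hurwitz
criterion. In their phase diagrams the two sublattice magnetizations
have equal magnitude whenever the field vanishes or the mean
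intersublattice coupling is ferromagnetic. This analysis is local,
partly numerical, and does not apply once replica symmetry is broken.

Rigorous work has dealt mostly with the free energy for couplings of
zero mean. It was first obtained when the intersublattice variance
$J^2$ does not exceed the intrasublattice variance $J'^2$
\cite{barra,panchenko15}. In the non-convex case $J>J'$, bounds were
given by Mourrat \cite{mourrat} and by Bates and Sohn \cite{bs}. Chen,
Issa and Mourrat \cite{cim} found the zero-field free energy and
reduced it to that of the SK model. Boursier and Mourrat \cite{bm} then
obtained variational formulas at arbitrary fixed magnetizations. These
formulas are infinite dimensional, and they leave open which
magnetizations are selected by the mean couplings.

In this work we prove a concavity inequality in the magnetizations,
similar in spirit to the Griffiths-Hurst-Sherman inequality for
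ferromagnets \cite{ghs}. It controls fluctuations of any size, at any
temperature. With $J_0$ denoting the mean intersublattice coupling, we
show that each of the following statements holds for all temperatures
and mean couplings \emph{if and only if $J^2\le 3J'^2$}:
\begin{itemize}
\item In zero field, $|m_A|=|m_B|$ whenever $J_0\neq0$.
\item In a field $H>0$, $m_A=m_B$ whenever $J_0>0$.
\item For $J_0<0$, $m_A=m_B$ whenever $H>2|J_0|m_0$, where $m_0$ is the
  staggered magnetization in zero field.
\end{itemize}
For $J^2>3J'^2$ there is a ferrimagnetic phase that is absent from
Ref.~\cite{yc}, and we prove that it requires a weak intersublattice
mean coupling. We take the formulas of Ref.~\cite{bm} as our starting
point. The main new step is that the single-site Parisi functional is
jointly concave in the square of the field and the \emph{reciprocal} of
the order-parameter function.

\section{The model}

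Each of the sublattices $A$ and $B$ carries $N$ spins $S_i=\pm1$, and
\begin{equation}
 \mathcal H=-\sum_{i\in A,j\in B}J_{ij}S_iS_j
 -\sum_{(ij)\in A}J'_{ij}S_iS_j-\sum_{(ij)\in B}J'_{ij}S_iS_j
 -H\sum_iS_i .
\end{equation}
The couplings are independent and Gaussian, with means $J_0/N$ and
$J_0'/N$ and variances $J^2/N$ and $J'^2/N$. We take $J_0'\ge0$,
$H\ge0$ and $J^2+J'^2>0$. At inverse temperature $\beta$ we write
\begin{equation}
 D=\beta^2(J^2+J'^2),\quad \eta=\frac{J^2-J'^2}{J^2+J'^2},\quad
 K_\pm=\beta(J_0'\pm J_0),\quad m_\pm=\frac{m_A\pm m_B}{2},
\end{equation}
where $m_X=N^{-1}\sum_{i\in X}S_i$ for $X=A,B$. The condition
$J^2\le3J'^2$ reads $\eta\le1/2$. For $z=(z_A,z_B)$ let
\begin{equation}
 U(z)=\frac18\,z\cdot\Delta z,\qquad
 \Delta=\beta^2\begin{pmatrix}J'^2&J^2\\J^2&J'^2\end{pmatrix}.
\end{equation}

Let $Z_m$ be the partition function for $J_0=J_0'=H=0$, restricted to
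configurations with magnetizations $m=(m_A,m_B)$. The limit
\begin{equation}
 s(m_A,m_B)=\lim_{N\to\infty}\frac1{2N}\langle\ln Z_m\rangle_J-\ln2-\frac D4
\end{equation}
exists, is uniform in $m$, and is continuous \cite{bm}. There are only
$(N+1)^2$ values of $m$, so the free energy per spin of the full model
is given by $-\beta f=\ln2+D/4+\max F$, where
\begin{equation}
 F(m_A,m_B)=s(m_A,m_B)+\tfrac12K_+m_+^2+\tfrac12K_-m_-^2+\beta Hm_+ .
 \label{F}
\end{equation}
By Gaussian concentration of each $\ln Z_m$, the Gibbs distribution of
$m$ concentrates on the maximizers of $F$. We call these the
equilibrium states. The function $s$ is symmetric, and even in each
argument. Jensen's inequality gives
\begin{equation}
 s\le-\tfrac12[I(m_A)+I(m_B)],\qquad
 I(m)=\int_0^m\tanh^{-1}x\,dx\ge\frac{m^2}2+\frac{m^4}{12}.
 \label{annealed}
\end{equation}

To state the formulas for $s$, let a \emph{path} be a bounded,
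nonnegative, nondecreasing function $Q(\omega)$ on $[0,1)$. For a path
with finitely many values, let $\zeta(\tau)$ be the measure of the set
$\{\omega:Q(\omega)\le\tau\}$. Choose $\Lambda\ge\sup Q$ and solve the
Parisi equation
\begin{equation}
 \Phi_\tau+\tfrac12\left(\Phi_{xx}+\zeta\,\Phi_x^2\right)=0,\qquad
 \Phi(\Lambda,x)=\ln\cosh x-\Lambda/2 .
 \label{pde}
\end{equation}
We define the single-site functionals
\begin{equation}
 \Psi(h,Q)=\Phi(0,h),\qquad G(m,Q)=\inf_h\,[\Psi(h,Q)-hm].
\end{equation}
They do not depend on $\Lambda$. They are Lipschitz in $Q$ for the
$L^1$ norm, with constant $1/2$, and so extend to all paths. For two
pairs of paths $z=(z_A,z_B)$ and $Q=(Q_A,Q_B)$ put
\begin{equation}
 \mathcal J(m;z,Q)=\frac12\sum_XG(m_X,Q_X)
 +\int_0^1\left[\tfrac14\,z\cdot Q-U(z)\right]d\omega .
\end{equation}

Next fix $\Lambda>D$. Let $\alpha_X(\tau)$, $0\le\tau\le\Lambda$, be a
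martingale with values in $[-1,1]$ in the filtration of a standard
Brownian motion $W_X$. The function
$\rho_X(\tau)=\mathbb E\,\alpha_X(\tau)^2$ is continuous and
nondecreasing. Put
\begin{align}
 C(\alpha_X)&=\mathbb E\left[I(\alpha_X(\Lambda))
   -\alpha_X(\Lambda)W_X(\Lambda)\right]
   +\frac12\int_0^\Lambda(1-\rho_X)\,d\tau,\\
 V(\alpha)&=-\frac12\sum_XC(\alpha_X)
   -\max_{z\in[0,1]^2}\Big\{U(z)
   -\frac14\sum_X\int_0^\Lambda\max(z_X-\rho_X,0)\,d\tau\Big\}.
 \label{V}
\end{align}
Theorem 1.2 of Boursier and Mourrat \cite{bm} states that
\begin{equation}
 s(m)=\inf_z\sup_Q\mathcal J(m;z,Q)
     =\sup_{\alpha:\ \alpha_X(0)=m_X}V(\alpha).
 \label{BM}
\end{equation}
In their notation we have taken $\lambda=(1/2,1/2)$ and
$t\xi(\lambda z)=U(z)$, and our $\tau$, $Q$ and $z$ are twice their
$v$, $q'$ and $p$.

We note two simple consequences. First, $G$ is even and concave in $m$,
so $s$ is nonincreasing in each $|m_X|$. Second,
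\begin{equation}
 s(m,m)=s_0(m),
 \label{diag}
\end{equation}
where $s_0$ is the corresponding function for the one-sublattice SK
model with variance $J^2+J'^2$. Indeed, restricting the infimum in
(\ref{BM}) to $z_A=z_B$ gives the one-species formula of
Ref.~\cite{bm}, so $s(m,m)\le s_0(m)$. The reverse inequality is the
comparison of Ref.~\cite{bs}. Up to a constant, the covariance of
$\beta\mathcal H$ at sublattice overlaps $R_A,R_B$ is
\[
 \tfrac12ND(R_A^2+R_B^2)-\tfrac12N\beta^2J^2(R_A-R_B)^2 .
\]
This is at most the covariance of two independent SK models, and the
variances agree. Gaussian interpolation then gives $s(m,m)\ge s_0(m)$.

\section{The stability against longitudinal fluctuations}

The exponents used below are
\begin{equation}
 \theta=\max(\eta,\tfrac12),\quad \kappa=\frac1\theta,\quad
 \ell=\ln2\theta,\quad
 \gamma=\frac{3-2\ell}{3-2\ell+\ell^2},\quad p=1+\frac1\gamma .
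 \label{exponents}
\end{equation}
For $J^2\le3J'^2$ we have $\gamma=1$ and $p=\kappa=2$. In all cases
$0.77<\gamma\le1$.

We write $M_r(x,x')=[(x^r+x'^r)/2]^{1/r}$ for the power mean, extended
by continuity to vanishing arguments. For $r=0$, $M_0$ is the geometric
mean and the coordinate $x^r$ stands for $\ln x$. By the chain rule, a
smooth function $\varphi$ of positive variables is concave in the
coordinates $x_i^{r_i}$ if and only if the matrix
\begin{equation}
 -\partial_i\partial_j\varphi+\delta_{ij}(r_i-1)\,\partial_i\varphi/x_i
 \label{test}
\end{equation}
is positive semidefinite.

\subsection{Properties of the Parisi equation}

Let $Q$ take the values $0<Q_1<\dots<Q_n$ on intervals of lengths
$w_1,\dots,w_n$. Put $v=\Phi_x$, $\chi=\Phi_{xx}$ and $u=v/x$. On each
interval where $\zeta$ is constant, (\ref{pde}) is solved by the
Cole-Hopf transformation. This shows that $v$ is odd, that $|v|\le1$,
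and that all $x$ derivatives of $v$ are bounded. It also shows that
$\Psi$ is smooth in $h,Q_1,\dots,Q_n$. With
$\mathcal L=\frac12\partial_x^2+\zeta v\,\partial_x$ we have
\begin{equation}
 (\partial_\tau+\mathcal L)v=0,\qquad
 (\partial_\tau+\mathcal L)\chi=-\zeta\chi^2 .
 \label{vchi}
\end{equation}
Let $Y_\tau$ be the diffusion with generator $\mathcal L$ and $Y_0=h$,
and put $g(t,h)=\mathbb E\,v(t,Y_t)^2$. It\^o's formula gives
$\partial_tg=\mathbb E\,\chi(t,Y_t)^2$. Linearizing (\ref{pde}) gives
$\delta\Psi=\frac12\int g\,\delta\zeta\,dt$, and hence
\begin{equation}
 \frac{\partial\Psi}{\partial Q_j}=-\frac12w_jq_j,\qquad q_j=g(Q_j,h).
 \label{grad}
\end{equation}

We regard even functions of $x$ or $h$ as functions of $y=x^2$ or
$y=h^2$. A function $\varphi$ is completely monotone (CM) if
$(-1)^k\varphi^{(k)}\ge0$ for all $k\ge0$, the derivatives being taken
in $y$. Three properties are needed.

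\medskip
(i) \emph{The functions $u(0,h)$ and $\partial_yg(t,h)$ are CM, and
$\partial_yg(t,h)$ is nonincreasing in $t$.}

In the variable $y$ we have
$\mathcal L=\partial_y+2y\partial_y^2+2\zeta B\partial_y$, where
\begin{equation}
 B=yu,\qquad B^{(1)}=\frac{u+\chi}2,\qquad
 u(y)=\int_0^1\chi(r^2y)\,dr .
 \label{B}
\end{equation}
Leibniz's rule gives
\begin{align}
 (\mathcal L\varphi)^{(k)}&=\mathcal L_k\varphi^{(k)}
  +2\zeta\sum_{j=2}^k\binom kjB^{(j)}\varphi^{(k+1-j)},
 \label{leibniz}\\
 \mathcal L_k&=(2k+1)\partial_y+2y\partial_y^2+2\zeta B\partial_y
  +2k\zeta B^{(1)} .
\end{align}
On radial functions in $\mathbb R^{2k+1}$, with $y$ the squared radius,
$\mathcal L_k$ is half the Laplacian plus a bounded drift and a bounded
potential. The $y$ derivatives to which we apply it are bounded, as
follows by iterating
$\partial_y\varphi=\frac12\int_0^1\varphi_{xx}(rx)\,dr$. By the
Feynman-Kac formula, a bounded solution of
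$-\partial_\tau\psi=\mathcal L_k\psi+\text{source}$ is nonnegative if
its terminal value and the source are nonnegative. This remains true
when another bounded potential is added.

We first show by induction on $k$ that $\chi$ is CM. Its terminal value
\[
 \cosh^{-2}\sqrt y=\prod_{j\ge0}\left[1+\frac{y}{\pi^2(j+1/2)^2}\right]^{-2}
\]
is CM. For $k=0$ we read (\ref{vchi}) as a linear equation with
potential $\zeta\chi$, which gives $\chi\ge0$. For $k\ge1$ the function
$\chi^{(k)}$ solves the backward equation for
$\mathcal L_k+2\zeta\chi$, with source
\[
 2\zeta\sum_{j=2}^k\binom kjB^{(j)}\chi^{(k+1-j)}
 +\zeta\sum_{j=1}^{k-1}\binom kj\chi^{(j)}\chi^{(k-j)} .
\]
By (\ref{B}) and the induction hypothesis, $B^{(j)}$ has the sign
$(-1)^{j-1}$ for $1\le j\le k$. Every term of the source therefore has
the sign $(-1)^k$, and so does $\chi^{(k)}$. Thus $\chi$, $u$ and
$B^{(1)}$ are CM.

Now let $(\partial_\tau+\mathcal L)\varphi=0$ for $\tau<t$. The same
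induction, based on (\ref{leibniz}), shows that if $\varphi^{(1)}$ is
CM at time $t$, then it is CM at time $0$. We apply this to the
terminal value $v^2$, whose $y$ derivative is $u\chi$, and to the
terminal value $-\chi^2$. It follows that $\partial_yg$ and
$-\partial_y\partial_tg$ are CM, which proves (i).

\medskip
(ii) \emph{If $\tilde\zeta\ge\zeta$, then $\tilde g(t,h)\ge g(t,h)$.}

Monotonicity of this kind is due to Panchenko \cite{panchenko05}, and
we include a short derivation. The difference $\delta=\tilde v-v$
satisfies
\[
 -\partial_\tau\delta=\tilde{\mathcal L}\delta+\tilde\zeta\chi\delta
 +(\tilde\zeta-\zeta)v\chi ,
\]
and it vanishes at $x=0$ and at $\tau=\Lambda$. The maximum principle
gives $\tilde v\ge v\ge0$ for $x\ge0$. Let $\varphi$ and
$\tilde\varphi$ solve the two backward equations with terminal values
$v^2$ and $\tilde v^2$ at time $t$. Their difference
$\tilde\varphi-\varphi$ solves the backward equation for
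$\tilde{\mathcal L}$ with a nonnegative terminal value. Its source is
$(\tilde\zeta\tilde v-\zeta v)\varphi_x$, which is nonnegative by the
proof of (i). This proves (ii).

\medskip
(iii) \emph{For all $t$ and $h$ we have $t\,\partial_yg(t,0)\le g(t,h)$.}

Adding $\epsilon>0$ to every $Q_j$ inserts an initial interval of free
diffusion. If $\langle\cdots\rangle$ denotes the average over a
standard Gaussian variable $x$, then
\begin{equation}
 g^\epsilon(t+\epsilon,h)=\langle g(t,h+\sqrt\epsilon\,x)\rangle,\qquad
 \Psi(h,Q+\epsilon)=\langle\Psi(h+\sqrt\epsilon\,x,Q)\rangle-\epsilon/2 .
 \label{shift}
\end{equation}
The shift lowers $\zeta$, so
$g^\epsilon(t+\epsilon,0)\le g(t+\epsilon,0)$ by (ii). To first order
in $\epsilon$ this says $\partial_yg(t,0)\le\partial_tg(t,0)$. Using
(i) and $g(0,0)=0$ we obtain
\[
 t\,\partial_yg(t,0)\le\int_0^t\partial_yg(t',0)\,dt'\le g(t,0)\le g(t,h).
\]

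\subsection{The single-site Hessian}

We now prove that \emph{$\Psi$ is jointly concave in $|h|^p$ and
$Q^{1-\kappa}$}. Concavity in $Q$ alone is known at zero field
\cite{cim,ho} and at fixed magnetization \cite{bm}. As in
Ref.~\cite{cim}, we use the signs of the off-diagonal elements of a
Hessian together with its row sums. Here the field is one of the
variables, and the row sums are controlled by (i) and (iii).

Take $y=h^2>0$ as the variable with index $0$ and exponent $p/2$, and
the $Q_j$ with exponent $1-\kappa$. We multiply the matrix (\ref{test})
by $2$ and reverse the sign of coordinate $0$. With $u=u(0,h)$, the
result is the symmetric matrix
\begin{equation}
 \Gamma_{00}=-u_y+\frac{(p-2)u}{2y},\quad
 \Gamma_{0j}=-w_j\partial_yq_j,\quad
 \Gamma_{ij}=w_i\frac{\partial q_i}{\partial Q_j}
   +\delta_{ij}\frac{\kappa w_jq_j}{Q_j}.
\end{equation}
Its off-diagonal elements are nonpositive by (i) and (ii), since
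increasing $Q_j$ lowers $\zeta$. For any vector $\pi$ with positive
components,
\[
 x\cdot\Gamma x=\sum_i\frac{(\Gamma\pi)_i}{\pi_i}x_i^2
 -\sum_{i<j}\Gamma_{ij}\pi_i\pi_j
 \Big(\frac{x_i}{\pi_i}-\frac{x_j}{\pi_j}\Big)^2 .
\]
It is therefore enough to check that $\Gamma\pi\ge0$ for
$\pi=(3-2\ell,1,\dots,1)$.

From (\ref{grad}) and (\ref{shift}) we find
\[
 \sum_i\frac{\partial q_j}{\partial Q_i}
 =\partial_yq_j+2y\,\partial_y^2q_j,\qquad
 \sum_jw_jq_j=1-u-2yu_y .
\]
By (i) and Bernstein's theorem there are finite positive measures on
$[0,\infty)$ such that
$u=\int e^{-\lambda y}d\nu_0(\lambda)$ and
$\partial_yq_j=\int e^{-\lambda y}d\nu_j(\lambda)$. Since
$(3-2\ell)(p-2)=\ell^2$, the row with index $0$ gives
\begin{equation}
 (\Gamma\pi)_0=2yu_{yy}+2\ell u_y+\frac{\ell^2u}{2y}
 =\frac2y\int\Big(\lambda y-\frac\ell2\Big)^2e^{-\lambda y}\,d\nu_0\ge0 .
\end{equation}
Property (iii) says that $q_j/Q_j\ge\int d\nu_j$. The other rows thus
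give
\begin{align}
 \frac{(\Gamma\pi)_j}{w_j}
 &=\frac{\kappa q_j}{Q_j}-2(1-\ell)\,\partial_yq_j+2y\,\partial_y^2q_j
 \nonumber\\
 &\ge\int\left[\kappa-2(1+\lambda y-\ell)e^{-\lambda y}\right]d\nu_j\ge0,
\end{align}
because $1+\lambda y-\ell\le e^{\lambda y-\ell}$ and
$2e^{-\ell}=\kappa$. This proves the concavity of $\Psi$. It extends to
$h=0$ and to all paths by continuity, on approximating two paths by
step functions on a common partition.

For $m>0$ we may write
$G(m,Q)=\inf_{\lambda\ge0}[\Psi(\lambda m^\gamma,Q)-\lambda m^{1+\gamma}]$.
As $\gamma p=1+\gamma$, each function in this infimum is concave in
$m^{1+\gamma}$ and $Q^{1-\kappa}$. Hence
\begin{equation}
 \tfrac12\left[G(m,Q)+G(m',Q')\right]\le
 G\big(M_{1+\gamma}(m,m'),M_{1-\kappa}(Q,Q')\big)
 \label{Gconc}
\end{equation}
for $m,m'\in(0,1)$, where the mean of two paths is taken pointwise.

\subsection{Concavity in the sublattice magnetizations}

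The coupling between the sublattices enters only through $U$. By
(\ref{test}), $U$ is convex in the coordinates $z_X^{1-\theta}$ if
\[
 \begin{pmatrix}
 (1+\theta)J'^2+\theta J^2z_B/z_A&J^2\\
 J^2&(1+\theta)J'^2+\theta J^2z_A/z_B
 \end{pmatrix}
\]
is positive semidefinite. The product of the diagonal elements is at
least $[(1+\theta)J'^2+\theta J^2]^2$. This is at least $J^4$ because
$\theta\ge\eta$. Therefore
\begin{equation}
 U\big(M_{1-\theta}(z,z')\big)\le\tfrac12\left[U(z)+U(z')\right].
 \label{Uconv}
\end{equation}

We also need an inequality between the two functionals in (\ref{BM}).
It is the usual verification argument of stochastic control
\cite{ac,bm}. Let $\alpha_X(0)=m_X$, and let $Q_X\le\Lambda$ be a step
path. Along $d\xi=\zeta\alpha_X\,d\tau+dW_X$ with $\xi_0=h$, the drift
of $\Phi(\tau,\xi_\tau)$ is
$\zeta(\alpha_Xv-v^2/2)\le\zeta\alpha_X^2/2$. At the final time,
$\ln\cosh\xi\ge\alpha_X\xi-I(\alpha_X)$. Taking expectations and then
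the infimum over $h$, we get
\begin{equation}
 -C(\alpha_X)\le G(m_X,Q_X)
 +\frac12\int_0^1d\omega\int_0^{Q_X(\omega)}\rho_X\,d\tau .
 \label{control}
\end{equation}
By continuity this holds for every path $Q_X\le\Lambda$.

Let $\mathcal C_X$ be the graph of $\rho_X$ on $[0,\Lambda]$, completed
by the vertical segment from $(\Lambda,\rho_X(\Lambda))$ to
$(\Lambda,1)$. At any point $(Q,z)$ of $\mathcal C_X$,
\[
 \int_0^\Lambda\max(z-\rho_X,0)\,d\tau=zQ-\int_0^Q\rho_X\,d\tau .
\]
We use $z(\omega)$ as a trial point for the maximum in (\ref{V}),
integrate over $\omega$, and add (\ref{control}). This gives
\begin{equation}
 V(\alpha)\le\mathcal J(m;z,Q)\quad\text{if}\quad
 (Q_X(\omega),z_X(\omega))\in\mathcal C_X\ \text{for all }\omega,X.
 \label{dual}
\end{equation}

We can now prove the central result. \emph{At every temperature, $s$ is
a concave function of $(|m_A|^{1+\gamma},|m_B|^{1+\gamma})$. In
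particular, it is concave in $(m_A^2,m_B^2)$ when $J^2\le3J'^2$.}

Let $m^1,m^2\in(0,1)^2$ and $\hat m=M_{1+\gamma}(m^1,m^2)$,
componentwise. Take any martingales $\alpha^1,\alpha^2$ starting at
$m^1,m^2$, and any pair of paths $z$. We claim that
\begin{equation}
 \tfrac12\left[V(\alpha^1)+V(\alpha^2)\right]\le
 \sup_Q\mathcal J(\hat m;z,Q).
 \label{claim}
\end{equation}
If some $z_X$ exceeds $1$ on an interval $[\omega_0,1)$, we let $Q_X$
tend to infinity there. The Lipschitz bound on $G$ shows that the right
side is infinite. We may therefore assume $z_X\le1$.

Since $\rho_X^i\ge(m_X^i)^2>0$, the product $zQ^\kappa$ increases
strictly and continuously from $0$ to $\Lambda^\kappa$ along each curve
$\mathcal C_X^i$. We parametrize both curves of sublattice $X$ by this
product $\sigma$. The mean $\hat z_X=M_{1-\theta}(z_X^1,z_X^2)$ is then
a continuous nondecreasing function of $\sigma$ that ends at $1$. Let
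$\sigma_X(\omega)$ be the smallest value for which
$\hat z_X\ge z_X(\omega)$.

This defines paths $z_X^i$ and $Q_X^i$ lying on the curves. Put
$\hat Q_X=M_{1-\kappa}(Q_X^1,Q_X^2)$. If $\sigma_X>0$, then
$z_X^i=\sigma_X(Q_X^i)^{-\kappa}$, and the relation
$\kappa(1-\theta)=\kappa-1$ gives
$z_X=\hat z_X=\sigma_X\hat Q_X^{-\kappa}$. If $\sigma_X=0$, then
$Q_X^1=Q_X^2=\hat Q_X=0$. In both cases
\[
 \tfrac12\left(z_X^1Q_X^1+z_X^2Q_X^2\right)=z_X\hat Q_X .
\]
Moreover $U(z)\le U(\hat z)\le[U(z^1)+U(z^2)]/2$, by monotonicity of
$U$ and (\ref{Uconv}). Together with (\ref{dual}) and (\ref{Gconc}),
these relations give
\[
 \frac12\sum_{i=1}^2V(\alpha^i)\le
 \frac12\sum_{i=1}^2\mathcal J(m^i;z^i,Q^i)\le
 \mathcal J(\hat m;z,\hat Q),
\]
which proves (\ref{claim}). We now take the infimum over $z$ and the
supremum over $\alpha^1,\alpha^2$. The two formulas in (\ref{BM}) give
$s(m^1)+s(m^2)\le2s(\hat m)$, and concavity follows since $s$ is
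continuous.

The argument uses only the monotonicity of $U$ and (\ref{Uconv}). It
applies unchanged to every multi-species Ising model of Ref.~\cite{bm},
where the species have arbitrary weights and $U$ is a power series with
nonnegative coefficients. Such a series is convex in the variables
$\ln z_X$, so $\theta=1$ is always allowed. Thus $s$ is always concave
in the powers $|m_X|^{1+\gamma}$ with $\gamma=0.77\ldots$, and it is
concave in the $m_X^2$ whenever $U$ is convex in the $\sqrt{z_X}$.

\subsection{The replica-symmetric solution}

To show that the threshold is sharp we need $s$ explicitly for $D<1$.
High-temperature results for non-convex models are given in
Refs.~\cite{dw,ci}. We derive the statement we need from (\ref{BM}).

Take a constant path $Q$ and $|m|<1$, and choose $h$ so that
$m=\langle\tanh(h+\sqrt Q\,x)\rangle$. Let $q$, $t$ and $r$ be the
averages of $\tanh^2$, $\tanh^3$ and $\tanh^4$, and put
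\[
 a=1-q,\quad b=m-t,\quad c=1-4q+3r,\quad d=c+2b^2/a,\quad e=1-2q+r .
\]
Gaussian integration by parts gives
\begin{equation}
 \delta m=a\,\delta h-b\,\delta Q,\qquad
 \delta q=2b\,\delta h+c\,\delta Q .
 \label{linear}
\end{equation}
Hence $\partial_QG=-q/2$ and $\partial_Qq=d$ at fixed $m$. The function
$a(h)$ is a convolution of log-concave functions, so it is log-concave
\cite{prekopa}. This gives $2ad=a_h^2-aa_{hh}\ge0$. The Schwarz
inequality $b^2\le a(a-e)$ and the identity $c=3e-2a$ give $d\le e$.
Thus $0\le d\le1$.

For $D<1$ the equations $q_X=q(m_X,Q_X)$ and $Q=\Delta q$ therefore
define a contraction in the maximum norm. They have a unique solution,
which is smooth in $m$. We claim that
\begin{equation}
 s(m)=\mathcal J(m;q,Q)=\frac12\sum_XG(m_X,Q_X)+\frac18\,q\cdot Q
 \qquad(D<1).
 \label{RS}
\end{equation}
For the upper bound, take any $\alpha$. Since $m_X^2\le q_X\le1$, there
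is a point $(Q_X',q_X)$ on $\mathcal C_X$. The function
$\mathcal J(m;q,\cdot)$ is concave on constant paths and stationary at
$Q$. So (\ref{dual}) gives
$V(\alpha)\le\mathcal J(m;q,Q')\le\mathcal J(m;q,Q)$.

For the lower bound, take $\alpha_X=v(\tau,Y_\tau)$, computed for the
constant path $Q_X$ and the field $h_X=h(m_X,Q_X)$. Then
(\ref{control}) is an equality, $\rho_X(Q_X)=q_X$, and
$\rho_X'=\mathbb E\chi^2\le1$. Since $U$ is nondecreasing, the maximum
in (\ref{V}) is attained at a point with $z_X\ge\rho_X(0)$. If
$z_X<\rho_X((\Delta z)_X)$, a small increase of $z_X$ would raise the
expression in braces. If $z_X>\rho_X((\Delta z)_X)$, a small decrease
would raise it. Hence $z_X=\rho_X((\Delta z)_X)$. This is again a
contraction, so $z=q$ and $V(\alpha)=\mathcal J(m;q,Q)$. This proves
(\ref{RS}).

It follows that $\partial s/\partial m_X=-h_X/2$, which diverges at
$m_X=\pm1$. So for $D<1$ the equilibrium states are interior stationary
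points of $F$, and these are the RS solutions of Ref.~\cite{yc}. Regard
$a,b,c,d$ as diagonal $2\times2$ matrices. Let $K$ be the matrix with
diagonal elements $\beta J_0'$ and off-diagonal elements $\beta J_0$.
Eliminating $\delta Q=\Delta\,\delta q$ from (\ref{linear}), we find
that the Hessian of $-2F$ is
\begin{equation}
 \mathbf M=a^{-1}+2\,\frac ba\,\Delta(1-d\Delta)^{-1}\frac ba-K .
 \label{M}
\end{equation}
This real symmetric $2\times2$ matrix is the exact longitudinal
stability matrix for $D<1$. A solution is a local maximum of $F$ if
$\mathbf M$ is positive definite, and is not one if $\mathbf M$ has a
negative eigenvalue.

In the same notation, the $4\times4$ matrix of Ref.~\cite{yc} is
\[
 \mathbf L=\mathbf S-\mathbf S\begin{pmatrix}K&0\\0&\Delta\end{pmatrix}\mathbf S,
 \qquad \mathbf S=\begin{pmatrix}a&-b\\2b&c\end{pmatrix}.
\]
Block elimination gives
$\det\mathbf L=(a_Aa_B)^2d_Ad_B\det(1-d\Delta)\det\mathbf M$. The
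equation $\det\mathbf L=0$ used there thus does detect the zero modes
of $\mathbf M$.

The full Hurwitz condition, however, also requires
$\mathrm{Tr}\,\mathbf L>0$. Since $|b|\le a$ and $|c|\le2a$,
\[
 \mathrm{Tr}\,\mathbf L=\sum_X\left[3e_X-a_X+O(a_X^2)\right].
\]
As $H\to\infty$, every RS solution has $h_X\to\infty$ and $Q_X\le D$.
Then $a_X$ is of order $\exp(-2h_X)$, while $e_X=O(\exp(-4h_X))$, so
the trace is negative. \emph{In a strong field the Hurwitz condition
rejects every RS solution, including the one that is the exact
equilibrium state for $D<1$.}

Finally we expand (\ref{RS}) in $y_X=m_X^2$. From $G(m,0)=-I(m)$ and
$q=m^2+Q+\cdots$ we have, up to terms of third order in $y$ and $Q$,
\[
 G=-\frac y2-\frac{y^2}{12}-\frac{yQ}2-\frac{Q^2}4 .
\]
The terms of (\ref{RS}) that contain $Q$ add up to $-y\cdot Q/8$ at
this order, with $Q=\Delta(1-\Delta)^{-1}y+O(y^2)$. The eigenvalues of
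$\Delta$ are $D$ and $-\eta D$. With $y_\pm=(m_A^2\pm m_B^2)/2$ we
obtain
\begin{gather}
 s=-\tfrac12y_+-A_+y_+^2+A_-y_-^2+O(y_+^3),
 \label{landau}\\
 A_+=\frac{1+2D}{12(1-D)},\qquad A_-=\frac{2\eta D-1}{12(1+\eta D)} .
\end{gather}
This is the Taylor expansion of a smooth function of $m$, so it may be
differentiated. Note that $A_+>1/12>2A_-$.

If $\eta>1/2$ and $1/(2\eta)<D<1$, then $A_->0$. At small fixed $y_+$,
the function $s$ is then larger at $y_-=\pm y_+$ than at $y_-=0$. We
conclude that \emph{$s$ is concave in $(m_A^2,m_B^2)$ at all
temperatures if and only if $J^2\le3J'^2$.}

\section{Results of the stability analysis}

We apply the concavity of $s$ to the points $(m_A,m_B)$ and
$(m_B,m_A)$, and use (\ref{diag}). This gives
$s\le s_0(M_{1+\gamma}(|m_A|,|m_B|))$. Bonami's two-point inequality
\cite{bonami} states that
$M_r(|m_A|,|m_B|)^2\ge m_+^2+(r-1)m_-^2$ for $1\le r\le2$. Since $s_0$
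is nonincreasing on $[0,1]$,
\begin{equation}
 s(m_A,m_B)\le s_0(\mu),\qquad \mu=\sqrt{m_+^2+\gamma m_-^2}.
 \label{key}
\end{equation}
Substituting in (\ref{F}), we obtain
\begin{equation}
 F(m_A,m_B)\le F(\mu,\mu)-\tfrac12(\gamma K_+-K_-)\,m_-^2-\beta H(\mu-m_+).
 \label{global}
\end{equation}
This holds for all parameter values, whether or not replica symmetry is
broken. The coefficient $\gamma K_+-K_-$ is positive exactly when
$J_0>j_*J_0'$, where
\begin{equation}
 j_*=\frac{1-\gamma}{1+\gamma}=\frac{\ell^2}{6-4\ell+\ell^2}.
\end{equation}
We have $j_*=0$ for $J^2\le3J'^2$, and $j_*<0.13$ in all cases.

\subsection{Zero applied field}

\subsubsection{Ferromagnetic intersublattice interaction}

Equation (\ref{global}) gives the following result. \emph{If
$J_0>j_*J_0'$, every equilibrium state has $m_A=m_B$. The free energy
is that of the one-sublattice SK model with mean coupling $J_0+J_0'$
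and variance $J^2+J'^2$.} For $J^2\le3J'^2$ this covers every $J_0>0$.
It also covers the purely bipartite model, $J'=J_0'=0$.

The known results on the free energy and magnetization of the
ferromagnetic SK model \cite{chen,pei} therefore carry over. In
particular, the boundary between the ferromagnetic and spin-glass
phases is the vertical line $J_0+J_0'=\sqrt{J^2+J'^2}$. For one
sublattice this was predicted by Toulouse \cite{toulouse} and proved in
Ref.~\cite{pei}.

Now let $J^2>3J'^2$, and fix $D$ with $1/(2\eta)<D<1$. Choose
\begin{equation}
 \beta J_0'=1+\epsilon,\qquad \beta J_0=\lambda\epsilon,\qquad
 |\lambda|<\lambda_c=\frac{A_-}{A_+-A_-},
 \label{wedge}
\end{equation}
with $\epsilon>0$ small. By (\ref{annealed}),
$F\le\epsilon(1+|\lambda|)y_+/2-y_+^2/12$, while $F(0,0)=0$. Every
equilibrium state thus has $y_+=O(\epsilon)$. Using
$y_-^2=y_+^2-(m_Am_B)^2$ in (\ref{landau}), we find there
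\[
 F=\frac\epsilon2\,(y_++\lambda m_Am_B)-(A_+-A_-)\,y_+^2
 -A_-(m_Am_B)^2+O(\epsilon^3).
\]
The quadratic part is strictly concave in the variables $y_+$ and
$m_Am_B$. Its maximum is at $y_+=\epsilon/[4(A_+-A_-)]$ and
$m_Am_B=\lambda\epsilon/(4A_-)$. This point lies strictly inside the
allowed region $|m_Am_B|\le y_+$. Hence, for all equilibrium states,
\begin{equation}
 \frac{2m_Am_B}{m_A^2+m_B^2}\longrightarrow\frac{\lambda}{\lambda_c}
 \qquad(\epsilon\to0).
\end{equation}
\emph{For small $\epsilon$ every equilibrium state has
$|m_A|\ne|m_B|$.} The two identical sublattices form a ferrimagnet, in
which the uniform and staggered magnetizations are both nonzero.

\subsubsection{Antiferromagnetic intersublattice interaction}

Reversing the spins of $B$ changes the sign of $J_0$ and exchanges
$m_+$ with $m_-$. Thus $m_A=-m_B$ whenever $-J_0>j_*J_0'$, and the free
energy is that of the SK model with mean coupling $|J_0|+J_0'$. The
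ferrimagnetic region (\ref{wedge}) includes both signs of $J_0$. At any
temperature, a zero-field ferrimagnetic state with $J_0\neq0$ requires
both $J^2>3J'^2$ and $|J_0|<0.13\,J_0'$.

\subsection{Non-zero applied field}

\subsubsection{Ferromagnetic intersublattice interaction}

For $H>0$ and $J_0\ge j_*J_0'$, Eq.~(\ref{global}) forces $m_+=\mu$ in
every equilibrium state. Hence $m_A=m_B\ge0$, and the free energy is
again that of the one-sublattice model.

More can be said when $J^2\le3J'^2$. For $m_A,m_B\ge0$ we have
\[
 F=s+\frac{\beta J_0'}4(y_A+y_B)+\frac{\beta J_0}2\sqrt{y_Ay_B}
 +\frac{\beta H}2\left(\sqrt{y_A}+\sqrt{y_B}\right),
\]
which is strictly concave in $(y_A,y_B)$. So $F$ has exactly one local
maximum with both magnetizations along the field. \emph{The equilibrium
magnetization is unique, and therefore continuous in the temperature,
the field and the mean couplings.} This includes the case $J=J'$ used
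for the finite-field diagrams of Ref.~\cite{yc}.

For $J^2>3J'^2$, take a ferrimagnetic point of (\ref{wedge}) with
$\lambda>0$. There the maximum of $F$ strictly exceeds its maximum on
the diagonal $m_A=m_B$. By continuity this remains true for small
$H>0$. Thus $m_A\ne m_B$, although both mean couplings are
ferromagnetic and the field is uniform.

\subsubsection{Antiferromagnetic intersublattice interaction}

Let $J_0<0$ and $k=K_-/\gamma$, so that $k>K_+$. By (\ref{key}),
\begin{equation}
 F\le\left[s_0(\mu)+\tfrac12k\mu^2\right]
 +\left[\beta Hm_+-\tfrac12(k-K_+)m_+^2\right],\qquad |m_+|\le\mu\le1,
 \label{AF}
\end{equation}
with equality when $m_-=0$. The first bracket is concave in $\mu^2$, by
the concavity result for $J=0$ at the same value of $D$. Let $\mu(k)$
be its largest maximizer. The bracket is strictly decreasing beyond
$\mu(k)$. Suppose that
\begin{equation}
 \beta H>(k-K_+)\,\mu(k).
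 \label{Hc}
\end{equation}
A maximizer of the right side of (\ref{AF}) with $|m_+|<\mu$ would have
$m_+=\beta H/(k-K_+)>\mu(k)$. Lowering $\mu$ would then increase the
value, which is impossible. Every maximizer therefore has $\mu=|m_+|$,
where (\ref{AF}) is an equality. It follows that all equilibrium states
have $m_A=m_B$, and the free energy is that of the one-sublattice model
with mean coupling $J_0+J_0'$.

For $J^2\le3J'^2$ we have $k=K_-$, and $m_0=\mu(K_-)$ is the largest
equilibrium staggered magnetization in zero field. Condition (\ref{Hc})
then shows that \emph{antiferromagnetic order is possible only for}
\begin{equation}
 H\le2|J_0|\,m_0 .
 \label{Hbound}
\end{equation}
This holds for transitions of either order, and also where replica
symmetry is broken. In particular, a field cannot create
antiferromagnetic order at a temperature where there is none in zero
field.

To test the bound, take any $\eta$, fix $D<1$ and $0<\beta|J_0|<1$, and
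choose $J_0'$ so that $K_-=1+\epsilon$. Then
$1-K_+=2\beta|J_0|-\epsilon$ stays bounded away from zero as
$\epsilon\downarrow0$. By (\ref{annealed}) and (\ref{landau}), the
zero-field equilibrium states have $m_+=0$ and
$m_-^2=m_0^2=\epsilon/(4A_+)+o(\epsilon)$.

Now apply the field $H=2R|J_0|m_0$, with $R>0$ fixed. The same two
equations show that the maximizers of $F$ on the diagonal have
$m_+=Rm_0[1+o(1)]$. At these points
\[
 \frac{\partial^2F}{\partial m_-^2}
 =\epsilon-4(A_+-2A_-)m_+^2+O(\epsilon^2)
 =\epsilon\left[1-R^2\Big(1-\frac{2A_-}{A_+}\Big)\right]+o(\epsilon).
\]
For small $\epsilon$ every equilibrium state therefore has
$m_A\ne m_B$, provided that
\[
 R^2<\frac{A_+}{A_+-2A_-}.
\]
For any $J>0$ the right side tends to $1$ as $D\to1$, so the constant
$2$ in (\ref{Hbound}) cannot be lowered. For $J^2>3J'^2$ and
$1/(2\eta)<D<1$ the right side exceeds $1$, so (\ref{Hbound}) fails.
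This completes the proof of the three equivalences stated in the
Introduction.

\section{Conclusions}

We have shown that the constrained free energy of the two-sublattice SK
model obeys a convexity inequality in the sublattice magnetizations at
every temperature. It holds in the squared magnetizations precisely
when $J^2\le3J'^2$. In that range the equality of the sublattice
magnitudes found in Ref.~\cite{yc} is exact for $J_0\ne0$ in zero field
and for $J_0>0$ in a field, also when replica symmetry is broken. For
stronger intersublattice disorder a ferrimagnetic phase appears. We
have also shown that the Hurwitz condition is not necessary for
stability, and that for $D<1$ the exact local test is given by the
matrix (\ref{M}).

Two questions remain open. Above the threshold we do not claim that the
exponent $\gamma$, or the resulting bound $j_*$ on the ferrimagnetic
region, is optimal. At low temperatures we have bounded the
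antiferromagnetic critical field, but have not determined its exact
value.

\end{document}
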